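\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbi}{\mathbb I}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\px}{P_{\mathbf X}}
\newcommand{\ex}{E_{\mathbf X}}
\newcommand{\cid}{\stackrel{d}{\longrightarrow}}
\newcommand{\cip}{\stackrel{p}{\longrightarrow}}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of Wilks' theorem for frequency domain empirical
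likelihood with irregularly spaced spatial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the chi-squared limit
theorem of Bandyopadhyay, Lahiri and Nordman for spatial frequency domain
empirical likelihood. The difficulty in that theorem is a law of large
numbers for the squared periodogram, which must hold under $4+\delta$
moments and for almost every realization of the sampling sites. We obtain it
from Bessel's inequality and a single truncation of the field. One argument
covers all of the asymptotic structures, and several of the original
regularity conditions turn out to be unnecessary. The mixing coefficient is
taken, as is customary, over finite unions of rectangles. A separate example
shows that the theorem is false if only single rectangles are allowed, as
its printed definition might suggest.
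\end{abstract}

\section{Introduction}\label{intro}

Fourier methods have become a common tool for studying the covariance
structure of spatial data collected at irregular locations; see, for example,
Matsuda and Yajima \cite{MY}, Bandyopadhyay and Lahiri \cite{BL} and Subba
Rao \cite{SR}. Statistics built from the periodogram of such data have
complicated variances, which makes self-normalizing procedures attractive.
One such procedure is the empirical likelihood (EL) of Owen \cite{Owen},
which Monti \cite{Monti} and Nordman and Lahiri \cite{NL} adapted to the
periodogram of a time series. Bandyopadhyay, Lahiri and Nordman \cite{BLN}
(abbreviated below as [BLN]) introduced a spatial frequency domain EL
(SFDEL), and Van Hala et al.\ \cite{VH1,VH2} developed it further.

To describe the main theorem of [BLN], let $\R_n(\theta_0)$ be the SFDEL
ratio at the true value of a $p$-dimensional parameter. The limit of
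$-2\log\R_n(\theta_0)$ is $2\chi^2_p$ when the sampling region is filled in
slowly or not at all, and $\chi^2_p$ when it is filled in quickly. A factor
$a_n(\theta_0)$ computed from the data removes the distinction:
\begin{equation}\label{main}
-2a_n(\theta_0)\log\R_n(\theta_0)\cid\chi^2_p
\end{equation}
for almost every realization of the sites. A central limit theorem for the
weighted sum of periodogram ordinates is among the hypotheses. The work lies
in controlling the weighted sum of their \emph{squares}, a statistic of
degree four in data that have only $4+\delta$ moments. The proof in [BLN],
which is the only one we know of, rests on seven lemmas established in a
separate supplement. It treats three asymptotic structures in turn, two of
them along subsequences, and under infilling it requires an additional
condition on exponential sums, called (C.5)$'$ there.

In this paper, we prove \eqref{main} and the two unscaled limits from four
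short lemmas, using none of the lemmas of [BLN]. Three observations account
for the saving. First, the frequencies form a lattice, so Bessel's
inequality bounds the bias at all frequencies at once. This makes (C.5)$'$
unnecessary. Second, the field can be truncated at a level for which the
discarded part is negligible in fourth moment, while the Fourier transform
of the retained part has negligible cumulants of orders four to eight.
Third, the remaining cumulants of order three need not be computed, because
the Cauchy--Schwarz inequality makes them small on average. The law of large
numbers then follows from Chebyshev's inequality. No limit theorem for the
individual Fourier transforms is used, and no separate convex hull lemma is
needed.

The individual tools are classical. Cumulant calculations for periodograms
go back at least to Brillinger \cite{Bri}, and Subba Rao \cite{SR} carries
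them out for random sites, averaging over the sites as well as the field.
For nonlinear functionals of the periodogram of a time series, see Fa\"y
\cite{Fay} and Lemma~7 of \cite{NL}. Splitting a set of points at its
largest gap is a standard device for mixing variables (cf.\ Doukhan
\cite{Dou}). Our last lemma is a form of Owen's expansion. We prove it by
the dual approach of Hjort, McKeague and Van Keilegom \cite{HMV}, localized
in the manner of Hjort and Pollard \cite{HP}. The normalization $b_n$ below,
and the limits that have to be identified, are those of [BLN].

Section~\ref{prelim} describes the design and the statistic.
Section~\ref{cond} lists the conditions and compares them with the original
ones. The results are stated in Section~\ref{results} and proved in
Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{Sampling design}

Let $\{Z(s):s\in\bbr^d\}$ be a real, second-order stationary field with mean
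zero, autocovariance $\sigma(h)=\int e^{\iota h'\om}\phi(\om)\,d\om$ and
spectral density $\phi$, where $\iota=\sqrt{-1}$. Under the conditions below
$\sigma$ is integrable, and $\phi$ denotes the continuous version. The field
is observed at $s_j=\la X_j$, $1\le j\le n$. Here $X_1,X_2,\dots$ are
i.i.d., independent of $Z$, with a density $f$ that vanishes outside
$[-1/2,1/2]^d$. The scale $\la=\la_n\uparrow\infty$ satisfies
$\la\gg n^{\varepsilon}$ for some $\varepsilon>0$, and
\[
c_n\equiv n/\la^d\longrightarrow c_*\in(0,\infty].
\]
The case $c_*<\infty$ is the pure increasing domain (PID) structure, and
$c_*=\infty$ is the mixed increasing domain (MID) structure. We write $\px$
and $\ex$ for probability and expectation over the $X_j$. The symbols $P$,
$E$, $o_p$, $O_p$, $\cip$ and $\cid$ refer to the law of $Z$ with the $X_j$
held fixed.

\subsection{The periodogram and the SFDEL ratio}

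Fix $0<\kappa<\eta<1$ and $C^*>0$. The frequencies are
$\om_k=k\la^{-\kappa}$, where $k$ runs over
$\bbz^d\cap[-C^*\la^\eta,C^*\la^\eta]^d$. There are
$N\sim(2C^*)^d\la^{\eta d}$ of them. The discrete Fourier transform (DFT),
the periodogram and its bias corrected version are
\begin{equation}\label{dft}
d_k=\frac{\la^{d/2}}{n}\sum_{j=1}^nZ(s_j)e^{\iota\om_k's_j},\qquad
I_k=|d_k|^2,\qquad \tilde I_k=I_k-c_n^{-1}\hat\sigma_n(0),
\end{equation}
where $\hat\sigma_n(0)=n^{-1}\sum_jZ(s_j)^2-(n^{-1}\sum_jZ(s_j))^2$. Let
$G=G_{\theta_0}:\bbr^d\to\bbr^p$ be the estimating function at the true
parameter, and put $G_k=G(\om_k)$. Then
\[
\R_n(\theta_0)=\sup\Big\{\prod_kNp_k:\ p_k\ge0,\ \sum_kp_k=1,\
\sum_kp_kG_k\tilde I_k=0\Big\},
\]
with $\sup\emptyset=0$, and
\[
a_n(\theta_0)=\sum_k\|G_k\|^2\tilde I_k^2\Big/\sum_k\|G_k\|^2I_k^2 .
\]

\section{Regularity conditions}\label{cond}

\subsection{Notation}

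Put $K=(2\pi)^d\int f^2$, $\phi_k=\phi(\om_k)$, $u_n=c_n^{-1}\sigma(0)$ and
\[
A_k=u_n+K\phi_k,\quad I_k^*=I_k-u_n,\quad
\Sigma_n=2\sum_kG_kG_k'A_k^2,\quad b_n^2=Nc_n^{-2}+\la^{\kappa d}.
\]
We distinguish two cases, according to which term of $b_n^2$ dominates:
\[
\text{(S)}\quad c_n^2\ll N\la^{-\kappa d},\qquad\qquad
\text{(F)}\quad c_n^2\gg N\la^{-\kappa d}.
\]
Since $\eta>\kappa$, case (S) contains PID as well as MID with slow
infilling. Case (F) is MID with fast infilling.

For $S,T\subset\bbr^d$, let $\alpha(S,T)$ be the supremum of
$|P(A\cap B)-P(A)P(B)|$ over events $A$ and $B$ determined by $Z$ on $S$ and
on $T$, respectively. Let $\mathbb C_b$ be the class of finite unions of
rectangles with total volume at most $b$. Let $\alpha(a;b)$ be the supremum
of $\alpha(S,T)$ over $S,T\in\mathbb C_b$ at $\ell^1$-distance at least $a$.

\subsection{Conditions}

\begin{enumerate}
\item[(R.0)] $\alpha(a;b)\le\gamma_1(a)\gamma_2(b)$ for all $a,b>0$, with
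$\gamma_1$ nonincreasing and $\gamma_2$ nondecreasing.
\item[(R.1)] For some $\delta\in(0,1]$, $\sup_sE|Z(s)|^{4+\delta}<\infty$
and $\sum_{j\ge1}j^{3d}\gamma_1(j)^{\delta/(4+\delta)}<\infty$.
\item[(R.2)] The density $f$ is bounded.
\item[(R.3)] $G$ is bounded and almost everywhere continuous. In case (S),
$\liminf_n\det(N^{-1}\sum_kG_kG_k')>0$. In case (F), $\int GG'\phi^2$ is
nonsingular.
\item[(R.4)] $\Sigma_n^{-1/2}\sum_kG_kI_k^*\cid N(0,\bbi_p)$, a.s.\ $(\px)$.
\end{enumerate}

These conditions are implied by the correspondingly numbered conditions
(C.0)--(C.4) of [BLN]. In particular, (R.4) is their hypothesis (C.4)(ii),
and it is only through (R.4) that the moment condition $\int G\phi=0$
enters. Note that (R.4) presupposes $\sigma(0)>0$. We do not need the
positivity, Lipschitz and Fourier decay assumptions on $f$ in (C.2), the
envelope for $\phi$ in (C.3)(ii), or (C.5)$'$.

The mixing condition calls for a comment. The definition printed in [BLN]
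describes $\mathbb C_b$ as a class of rectangles, without mentioning unions.
The formulation with finite unions is the customary one, and Kurisu, Kato and
Shao \cite[Remark~2.1]{KKS} understand the condition of [BLN] in this way.
Proposition~\ref{ex} below shows that the theorem is false for single
rectangles when $\gamma_2$ is unrestricted. Our proof uses mixing only
through the following property:
\begin{equation}\label{mix}
\alpha(S,T)^{\delta/(4+\delta)}\le C(1+a)^{-3d-1}
\end{equation}
whenever $S$ and $T$ have at most eight points in all and lie on opposite
sides of a gap of width $a$ in one coordinate. To verify \eqref{mix}, note
that (R.1) and monotonicity give
$\gamma_1(j)^{\delta/(4+\delta)}\le Cj^{-3d-1}$. Covering the points by
small rectangles gives $\alpha(S,T)\le\gamma_1(a/2)\gamma_2(1)$, and
$\alpha(S,T)\le1$ always. If $\gamma_2$ is bounded, one may cover each of
$S$ and $T$ by one rectangle instead, so the proof then applies to single
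rectangles as well.

\section{Asymptotic distribution of the SFDEL ratio statistic}\label{results}

\subsection{Results under the PID and MID structures}

The following result contains Theorems 5.1, 5.2 and 5.3 of [BLN].

\begin{theorem}\label{thm}
Suppose that conditions \textup{(R.0)--(R.4)} hold. Then, a.s.\ $(\px)$:
\begin{enumerate}
\item[\textup{(a)}] in case \textup{(S)}, $-\log\R_n(\theta_0)\cid\chi^2_p$;
\item[\textup{(b)}] in case \textup{(F)}, $-2\log\R_n(\theta_0)\cid\chi^2_p$;
\item[\textup{(c)}] in both cases,
$-2a_n(\theta_0)\log\R_n(\theta_0)\cid\chi^2_p$.
\end{enumerate}
\end{theorem}

\begin{remark}
The ordinate $I_k$ behaves like an exponential variable with mean $A_k$. Its
variance is thus about $A_k^2$, whereas EL normalizes by $\tilde I_k^2$,
whose mean is about $A_k^2+K^2\phi_k^2$. As explained in [BLN], this
mismatch produces the two scalings. The distinction between (S) and (F)
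enters our proof only at the very end.
\end{remark}

\subsection{The role of the mixing condition}

The next result justifies our reading of $\mathbb C_b$. It plays no part in
the proof of Theorem~\ref{thm}.

\begin{proposition}\label{ex}
Suppose that $\mathbb C_b$ is restricted to single rectangles. Then there is
an example with $d=p=1$ that meets all conditions of Theorem~5.2(b) of
\textup{[BLN]}, and in which both $-2\log\R_n(\theta_0)$ and
$-2a_n(\theta_0)\log\R_n(\theta_0)$ converge in distribution to
$(1+\pi^2/512)^{-1}\chi^2_1$, a.s.\ $(\px)$.
\end{proposition}

\section{Proofs of the results}\label{proofs}

\subsection{Notation and lemmas}

Constants $C$ do not depend on $n$, the frequencies or the sites. Write
$\|U\|_q=(E|U|^q)^{1/q}$ and $\F g(t)=\int e^{\iota t'x}g(x)\,dx$, and put
\[
\varrho(h)=\Big(1+\max_i|h_i|\Big)^{-d-1/3},\qquad
\ep_n=\la^{-d/4}\log n .
\]
Since $\eta<1$ and $\log n=O(\log\la)$, we have $N\ep_n^4\to0$.

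The number of sites in a unit cube is binomial with mean at most $Cc_n$, so
it exceeds $t$ with probability at most $\exp(Cc_n-t)$. Only $O(n)$ cubes of
the integer lattice can contain a site, and $\inf_nc_n>0$. Take $t$ to be a
large multiple of $c_n\log n$, apply the Borel--Cantelli lemma and sum
$\varrho$ over the cubes. This gives a constant $C_0$ such that, a.s.\
$(\px)$, for all large $n$,
\begin{equation}\label{design}
\sup_s\sum_{j=1}^n\varrho(s-s_j)\le C_0c_n\log n .
\end{equation}

We use the elementary properties of joint cumulants
\cite[Section~2.3]{Bri}. They are multilinear, and they vanish if the
variables split into two independent groups. A joint moment is the sum, over
all partitions of the variables, of the products of the cumulants of the
blocks. Conversely, a cumulant is a fixed linear combination of the
corresponding products of moments. We also use Davydov's inequality
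\cite[Section~1.2]{Dou}: if $U$ and $V$ are real functions of $Z$ on $S$ and
on $T$, and $1/q+1/q'<1$, then
$|\Cov(U,V)|\le8\alpha(S,T)^{1-1/q-1/q'}\|U\|_q\|V\|_{q'}$.

\begin{lemma}\label{L1}
For $2\le r\le8$, let $q_r=3r(4+\delta)/(12-(r-4)\delta)$. For each $s$, let
$Y(s)$ be a real function of $Z(s)$, and put $m_r=\sup_s\|Y(s)\|_{q_r}$.
Then
\begin{equation}\label{point}
|\cum(Y(t_1),\dots,Y(t_r))|\le Cm_r^r\prod_{i=2}^r\varrho(t_i-t_1).
\end{equation}
If \eqref{design} holds and $d_k^Y$ denotes the DFT of $Y$, then
\begin{equation}\label{cum}
|\cum(d^Y_{k_1},\dots,d^Y_{k_r})|\le Cm_r^r\la^{d-rd/2}(\log n)^{r-1}.
\end{equation}
\end{lemma}

\begin{proof}
The exponent is chosen so that $1-r/q_r=(r-1)\delta/(3(4+\delta))$. By
H\"older's inequality, the expected product of any $j\le r$ of the variables
is at most $m_r^j$ in modulus. Let $D$ be the largest sup-norm of the
$t_i-t_1$. We may assume $D>0$. In some coordinate, a gap of width at least
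$D/7$ splits the points into nonempty sets $S$ and $T$. Making the two
groups of variables independent turns the cumulant into zero. It changes
each moment of order $j$ by a covariance, which is at most
$8m_r^j\alpha(S,T)^{1-r/q_r}$. By \eqref{mix}, the cumulant is therefore
bounded by
\[
Cm_r^r\alpha(S,T)^{1-r/q_r}\le Cm_r^r(1+D)^{-(r-1)(d+1/3)},
\]
and \eqref{point} follows. Summing over the sites bounds the left side of
\eqref{cum} by $Cm_r^r(\la^{d/2}/n)^r\,n\,(c_n\log n)^{r-1}$, as claimed.
\end{proof}

Since $2q_2\le4+\delta$, the case $r=2$ applies to $Y=Z$ and to $Y=Z^2$.
Thus $|\sigma|\le C\varrho$. Also, by \eqref{cum} at frequency zero, the
sample means of $Z$ and $Z^2$ have variance $O(\la^{-d}\log n)$, whence
\begin{equation}\label{var}
\hat\sigma_n(0)-\sigma(0)=O_p(\ep_n^2)\qquad\text{a.s.\ }(\px).
\end{equation}

\begin{lemma}\label{L2}
Let $V_{kl}=Ed_k\bar d_l$ and $\Delta_k=\max_l|V_{kl}-A_k\ind(k=l)|$. Then
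\[
\sum_k\phi_k^2=O(\la^{\kappa d}),\qquad\sum_kA_k^2=O(b_n^2),\qquad
\sum_k\Delta_k^2=o(b_n^2)\quad\text{a.s.\ }(\px).
\]
\end{lemma}

\begin{proof}
Let $|g|\le C\varrho$ and $L=2\pi\la^\kappa$. The periodization
$g^\circ=\sum_{j\in\bbz^d}g(\cdot+Lj)$ is bounded by a constant, and
$\F g(\om_k)=\int_{[0,L]^d}e^{\iota\om_k'h}g^\circ(h)\,dh$. Bessel's
inequality gives
\begin{equation}\label{bessel}
\sum_k|\F g(\om_k)|^2\le L^d\int_{[0,L]^d}|g^\circ|^2
\le C\la^{\kappa d}\int|g| .
\end{equation}
The choice $g=\sigma$ proves the first two claims. For the third, we
consider the mean and the fluctuation over the design of
\[
V_{kl}=\la^dn^{-2}\sum_{i,j}\sigma(s_i-s_j)e^{\iota(\om_k's_i-\om_l's_j)} .
\]

Put $t=\la(\om_k-\om_l)$ and $g_x(h)=\sigma(h)[f(x+h/\la)-f(x)]$. Separating
the terms with $i=j$ and changing variables in the others, we get
\[
\ex V_{kl}=u_n\F f(t)+\frac{n-1}{n}\Big[(2\pi)^d\phi_k\,\F(f^2)(t)
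+\int e^{\iota t'x}f(x)\,\F g_x(\om_k)\,dx\Big].
\]
The sum $u_n\F f(t)+(2\pi)^d\phi_k\F(f^2)(t)$ equals $A_k$ if $k=l$.
Otherwise $\|t\|\ge\la^{1-\kappa}$, and the sum is $o(1)A_k$, uniformly in
$k$ and $l$, by the Riemann--Lebesgue lemma. The last integral is at most
$R_k\equiv\int f(x)|\F g_x(\om_k)|\,dx$ in modulus. By Jensen's inequality
and \eqref{bessel},
\[
\sum_kR_k^2\le C\la^{\kappa d}\int|\sigma(h)|\int f(x)|f(x+h/\la)-f(x)|\,dx\,dh
=o(\la^{\kappa d}),
\]
because $f$ is bounded and translation is continuous in $L^1$.

Next, write $V_{kl}-\ex V_{kl}=\sum_jD_j$, where the $D_j$ are the
martingale differences obtained by revealing $X_1,\dots,X_n$ in turn. Only
the terms of $V_{kl}$ that involve $s_j$ contribute to $D_j$, and
$\ex\varrho(s-s_i)\le C\la^{-d}$ for all $s$. Hence,
\[
|D_j|\le C\la^dn^{-2}\Big(1+\sup_s\sum_{i<j}\varrho(s-s_i)+c_n\Big).
\]
Let $\Omega_j$ be the event that this supremum is at most $C_0c_n\log n$. It
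depends only on $X_1,\dots,X_{j-1}$, so the $D_j\ind_{\Omega_j}$ are
martingale differences, and they are bounded by $Cn^{-1}\log n$. Azuma's
inequality \cite{Azu} states that a sum of $n$ real martingale differences
bounded by $c$ exceeds $x$ in modulus with probability at most
$2\exp(-x^2/(2nc^2))$. Applied to real and imaginary parts, it gives
\[
\px\Big(\Big|\sum_jD_j\ind_{\Omega_j}\Big|>n^{-1/2}(\log n)^2\Big)
\le4\exp(-(\log n)^2/C).
\]
There are $O(n^2)$ pairs $(k,l)$, and all $\Omega_j$ occur under
\eqref{design}. By the Borel--Cantelli lemma,
$\max_{k,l}|V_{kl}-\ex V_{kl}|\le C\ep_n^2$ for all large $n$, a.s.
Altogether $\Delta_k\le o(1)A_k+R_k+C\ep_n^2$, and the third claim follows
because $N\ep_n^4\to0$.
\end{proof}

From now on, we fix a realization of the design for which \eqref{design} and
Lemma~\ref{L2} hold. The next lemma is the core of the proof.

\begin{lemma}\label{L3}
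For any uniformly bounded nonrandom weights $w_k=w_{kn}$,
\[
\sum_kw_k(I_k^2-2A_k^2)=o_p(b_n^2),\qquad
\sum_kw_kA_k(I_k-A_k)=o_p(b_n^2).
\]
Moreover, $\max_kI_k=o_p(b_n)$.
\end{lemma}

\begin{proof}
\emph{Step 1: Truncation.} Define $M$ by $M^{1+\delta/3}=\la^{d/4}$. Let
$Z^\flat(s)$ be $Z(s)\ind(|Z(s)|\le M)$ minus its mean, and let
$Z^\sharp=Z-Z^\flat$. Denote their DFTs by $d_k^\flat$ and $d_k^\sharp$. We
have $|z|^q\le M^{q-4-\delta}|z|^{4+\delta}$ if $|z|\le M$ and
$q\ge4+\delta$, and also if $|z|>M$ and $q\le4+\delta$. Now $q_r$ increases
with $r$, and $q_4=4+\delta$. Hence, in the notation of Lemma~\ref{L1},
\[
m_r^r\le CM^{r-r(4+\delta)/q_r}=CM^{(r-4)(1+\delta/3)}=C\la^{(r-4)d/4}
\]
for $Y=Z^\flat$ when $4\le r\le8$, and for $Y=Z^\sharp$ when $r=2,4$. In all
these cases the cumulants in \eqref{cum} are $O(\ep_n^r)$. This includes
cumulants involving conjugates, since $\bar d^Y_k=d^Y_{-k}$. For a centered
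complex variable $U$,
\begin{equation}\label{four}
E|U|^4=\cum(U,\bar U,U,\bar U)+2(E|U|^2)^2+|EU^2|^2 .
\end{equation}
It follows that $\|d_k^\sharp\|_4\le C\ep_n$.

\emph{Step 2: Normalization.} We enlarge $A_k$ slightly, so that it
dominates all error terms. Put $e_k=\Delta_k+\ep_n^2$, and define $\tau>0$
by $\tau^4=b_n^{-2}\sum_ke_k^2$. Then $\tau\to0$ by Lemma~\ref{L2}. Set
\[
B_k=A_k+e_k/\tau,\qquad\mu_k=B_k^2/b_n^2,\qquad v_k=A_k/B_k\le1,\qquad
\xi_k=d_k^\flat/\sqrt{B_k}.
\]
Since $\sum_k(B_k-A_k)^2=\tau^2b_n^2$, $A_k\le C$ and $b_n\to\infty$,
\[
\sum_k\mu_k=O(1),\qquad\max_k\mu_k\to0 .
\]
Also $B_{-k}=B_k$, so that $\bar\xi_k=\xi_{-k}$. As $V_{lk}=\bar V_{kl}$, we
have $|V_{kl}-A_k\ind(k=l)|\le\min(\Delta_k,\Delta_l)\le\tau\sqrt{B_kB_l}$.
Together with Step~1 and the bound $\ep_n^2\le\tau B_k$, this gives the
following, uniformly in all indices:
\begin{enumerate}
\item[(i)] $\|d_k/\sqrt{B_k}-\xi_k\|_4=o(1)$;
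\item[(ii)] $E\xi_k\bar\xi_l=v_k\ind(k=l)+o(1)$;
\item[(iii)] all joint cumulants of the $\xi_k$ of orders $4,\dots,8$ are
$o(1)$.
\end{enumerate}
By \eqref{four}, $E|\xi_k|^4=O(1)$ for all $k$, and
$E|\xi_k|^4=2v_k^2+o(1)$ for $k\ne0$. The third cumulants are then bounded,
by H\"older's inequality. Thus all cumulants of order at most eight are
bounded, and so is $E|\xi_k|^8$.

\emph{Step 3: The variance.} We claim that, for $m=1,2$,
\begin{equation}\label{cov}
\sum_{k,l}\mu_k\mu_l\,\big|\Cov(|\xi_k|^{2m},|\xi_l|^{2m})\big|\to0 .
\end{equation}
Expand the covariance as a sum of products of cumulants, over partitions of
its $4m$ factors. The partitions that survive have a mixed block, containing
factors from both $|\xi_k|^{2m}$ and $|\xi_l|^{2m}$. As all cumulants are
bounded, it suffices to prove \eqref{cov} with the covariance replaced by
the cumulant of one mixed block. For blocks of size at least four, this
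follows from (iii).

A mixed block of size two or three takes exactly one factor from one of the
two sides. Up to conjugation and exchanging $k$ with $l$, its cumulant is
$E\xi_kU_l$, where $U_l$ is a product of one or two of $\xi_l,\bar\xi_l$.
In particular, $\|U_l\|_2\le C$. For fixed $l$, choose $z_k$ of modulus one
with $z_kE\xi_kU_l\ge0$. By the Cauchy--Schwarz inequality and (ii),
\[
\sum_k\mu_k|E\xi_kU_l|\le\|U_l\|_2\Big\|\sum_k\mu_kz_k\xi_k\Big\|_2
\le C\Big(\sum_k\mu_k^2+o(1)\Big)^{1/2}\to0,
\]
uniformly in $l$. This proves \eqref{cov}.

\emph{Step 4: Conclusion.} For $m=1,2$, use (i) and H\"older's inequality,
and then \eqref{cov} and Chebyshev's inequality, to get
\[
b_n^{-2}\sum_kw_kA_k^{2-m}I_k^m
=\sum_k\mu_kw_kv_k^{2-m}|\xi_k|^{2m}+o_p(1)
=m\sum_k\mu_kw_kv_k^2+o_p(1).
\]
The term $k=0$ is harmless because $\mu_0\to0$. Since
$\mu_kv_k^2=A_k^2/b_n^2$, these are the first two assertions. Finally,
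\[
E\max_k\frac{I_k^2}{b_n^2}\le8\Big(\sum_k\mu_k^2E|\xi_k|^8\Big)^{1/2}
+8\sum_k\mu_k\big\|d_k/\sqrt{B_k}-\xi_k\big\|_4^4\to0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{L4}
Let $Y_k=Y_{kn}$ be $N$ random vectors in $\bbr^p$ such that
$S_n\equiv\sum_kY_k=O_p(1)$, $\max_k\|Y_k\|\cip0$ and
$\sum_kY_kY_k'\cip\nu\bbi_p$ for some $\nu>0$. Let $\R$ be the supremum of
$\prod_kNp_k$ over probability vectors with $\sum_kp_kY_k=0$. Then
$-2\log\R=\|S_n\|^2/\nu+o_p(1)$.
\end{lemma}

\begin{proof}
On the closed unit ball centered at $S_n/\nu$, we have
$\max_k|t'Y_k|=o_p(1)$ uniformly in $t$. Taylor's formula gives, again
uniformly,
\[
\ell(t)\equiv\sum_k\log(1+t'Y_k)
=\frac{\|S_n\|^2}{2\nu}-\frac\nu2\|t-S_n/\nu\|^2+o_p(1).
\]
So, with probability tending to one, the maximum of $\ell$ over the ball is
attained at an interior point $\hat t$, where $\sum_kY_k/(1+\hat t'Y_k)=0$.
The weights $\hat p_k=1/(N(1+\hat t'Y_k))$ then satisfy
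$\sum_k\hat p_kY_k=0$ and
$\sum_k\hat p_k=\sum_k\hat p_k(1+\hat t'Y_k)=1$. For any admissible weights,
the arithmetic--geometric mean inequality gives
$\prod_kNp_k(1+\hat t'Y_k)\le1$, with equality for the $\hat p_k$. Hence
$-\log\R=\ell(\hat t)=\|S_n\|^2/(2\nu)+o_p(1)$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm}]
By \eqref{var},
\begin{equation}\label{plug}
\sum_k|\tilde I_k-I_k^*|=O_p(Nc_n^{-1}\ep_n^2)
=O_p(b_n\sqrt N\ep_n^2)=o_p(b_n).
\end{equation}
With Lemma~\ref{L3}, this gives $\max_k|\tilde I_k|=o_p(b_n)$ and
$\sum_k|\tilde I_k^2-I_k^{*2}|=o_p(b_n^2)$. Now expand
$I_k^{*2}=I_k^2-2u_nI_k+u_n^2$. Apply Lemma~\ref{L3} with the entries of
$G_kG_k'$, and of $G_kG_k'u_n/A_k$, as weights. Since
$2A_k^2-2u_nA_k+u_n^2=A_k^2+K^2\phi_k^2$, we obtain
\begin{equation}\label{lln}
\begin{aligned}
\sum_kG_kG_k'I_k^2&=\Sigma_n+o_p(b_n^2),\\
\sum_kG_kG_k'\tilde I_k^2
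&=\tfrac12\Sigma_n+K^2\sum_kG_kG_k'\phi_k^2+o_p(b_n^2).
\end{aligned}
\end{equation}

In case (S), $b_n^2\sim Nc_n^{-2}$ and $\sum_k\phi_k^2=o(b_n^2)$ by
Lemma~\ref{L2}. Further, $\Sigma_n\ge2u_n^2\sum_kG_kG_k'$. Put $\nu=1/2$.

In case (F), $b_n^2\sim\la^{\kappa d}$ and
$\sum_k(A_k^2-K^2\phi_k^2)\le2u_n\sqrt N(\sum_kA_k^2)^{1/2}=o(b_n^2)$.
Further, if unit vectors $x_n$ converge to $x$ along a subsequence, then
Fatou's lemma for the step functions defined by the grid gives
\[
\liminf\la^{-\kappa d}x_n'\Sigma_nx_n\ge2K^2\int(x'G)^2\phi^2>0
\]
along that subsequence. Here we use that $G\phi$ is almost everywhere
continuous and that the grid fills out $\bbr^d$. Put $\nu=1$.

In both cases, (R.3) and \eqref{lln} therefore give, for all large $n$,
\[
\Sigma_n\ge C^{-1}b_n^2\,\bbi_p,\qquad
\sum_kG_kG_k'\tilde I_k^2=\nu\Sigma_n+o_p(b_n^2).
\]
Taking traces here and in the first line of \eqref{lln} shows that
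$a_n(\theta_0)\cip\nu$. The vectors $Y_k=\Sigma_n^{-1/2}G_k\tilde I_k$
satisfy the conditions of Lemma~\ref{L4}, with $S_n\cid N(0,\bbi_p)$ by
(R.4) and \eqref{plug}. Their EL ratio is $\R_n(\theta_0)$. Hence
$-2\nu\log\R_n(\theta_0)\cid\chi^2_p$, which proves (a), (b) and (c).
\end{proof}

\subsection{Proof of Proposition~\ref{ex}}

The example exploits the gap between pairwise and mutual independence, in
the spirit of Janson \cite{Jan} and Bradley and Pruss \cite{BP}.

\emph{The design.} Let $f$ be uniform on $(-1/2,1/2)$, and take
$\kappa=1/4$, $\eta=1/2$ and $C^*=1$. Put $J_m=2^{4^m}$, $m\ge1$, and let
$\la_n=J_m^4$ for $J_m^{24}\le n<J_{m+1}^{24}$. Then
$n^{1/24}<\la_n\le n^{1/6}$, and we are in case (F). Writing $J=J_m$, we
have $\om_k=k/J$.

\emph{The field.} The cells of level $m$ are the intervals $2\pi J[j,j+1)$,
$j\in\bbz$, contained in $\{J\le|s|\le J^4/2\}$. Let $Q$ be their number.
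Cells of different levels are disjoint. Start with Gaussian white noise $W$
on $\bbr$. On a cell $c$, it is determined by the independent coefficients
$\zeta_{c,k}=(2\pi J)^{-1/2}\int_ce^{\iota\om_ks}\,dW(s)$, $k\ge0$. For
$k\ge1$ these are standard complex normal, so each has a uniform phase
independent of its modulus.

At each level, select $4Q'$ pairwise nonadjacent cells, where
$Q'=\lfloor Q/8\rfloor$, and label them $(i,t)$ with $1\le i\le4$ and
$1\le t\le Q'$. For each $k\in[J,2J)$, draw new independent uniform phases
$\varphi_{ik}$ and $\vartheta_{tk}$. Replace the phase of $\zeta_{(i,t),k}$
when $i\le2$, and that of $\zeta_{(i,t),k+J}$ when $i\ge3$, by
$\varphi_{ik}+\vartheta_{tk}$. These sums are pairwise independent and
uniform modulo $2\pi$. Hence any two selected cells still carry independent
white noises. Different levels, and the noise outside the selected cells,
remain independent. With $W$ so modified, put $Z(s)=W([s,s+1))$. Then $Z(s)$
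is standard normal, $\sigma(h)=(1-|h|)_+$ and
$\phi(\om)=(1-\cos\om)/(\pi\om^2)$. Take
\[
G(\om)=\big[\ind(1\le|\om|<2)-\ind(2\le|\om|<3)\big]/\phi(\om).
\]

\emph{The conditions.} On an interval of length at most $b$, the field
depends on $W$ in an interval of length at most $b+1$. The latter meets at
most one selected cell of each level with $2\pi J_m>b+1$. The finitely many
remaining levels lie in a bounded set. So $Z$ is independent on two such
intervals once their distance exceeds some number $g(b)$. Thus (C.0) and
(C.1) of [BLN] hold for single intervals, with $\gamma_1(a)=e^{-a}$ and any
right continuous nondecreasing $\gamma_2\ge e^g$. Conditions (C.2) and
(C.3)(i), (ii), (iv) are immediate. Condition (C.5)$'$ holds with the
constant majorant $M_n=\sum_kG_k^2=O(b_n^2)$. The central limit condition
(R.4) is verified below.

\emph{The moments.} Put $H_k=Q^{-1/2}\sum_c\zeta_{c,k}$, summing over the
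cells of level $m$. The pairs $(H_k,H_{k+J})$, $J\le k<2J$, are i.i.d. Each
$H_k$ is a sum of three Gaussian variables of variance at most one, so its
moments are bounded uniformly in $m$. Also $E|H_k|^2=1$. A term in the
expansion of a fourth moment differs from its value under independence only
if four distinct cells $(i,t),(i,t'),(i',t'),(i',t)$ contribute phases that
cancel. Each of $E|H_k|^4$, $E|H_{k+J}|^4$ and $E|H_kH_{k+J}|^2$ has
$4Q'(Q'-1)$ such terms, and each term equals
$Q^{-2}(E|\zeta_{c,k}|)^4=Q^{-2}\pi^2/16$. Therefore
\[
E|H_k|^4=E|H_{k+J}|^4=2+x_m,\qquad E|H_kH_{k+J}|^2=1+x_m,\qquad
x_m\to\pi^2/256 .
\]
In particular, $|H_k|^2-|H_{k+J}|^2$ has mean $0$ and variance exactly $2$.

\emph{The limit.} Let $J\le k<3J$, and let $F_n$ and $F$ be the empirical
and true distribution functions of the $X_j$. The total variation of
$\sigma(h)e^{\iota\om_kh}$ is bounded, so integration by parts gives
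\[
E\Big|d_k-\la^{-1/2}\int_{-\la/2}^{\la/2}Z(s)e^{\iota\om_ks}\,ds\Big|^2
\le C\la\sup_x|F_n(x)-F(x)|=O(\la n^{-1/3})=O(\la^{-1})
\]
a.s.\ $(\px)$. The cells of level $m$ cover $(-\la/2,\la/2)$ up to a set of
length $O(J)$. Consequently $E|d_k-\psi_kH_k|^2=O(J/\la)=O(J^{-3})$, where
$\psi_k=\int_0^1e^{-\iota\om_kv}\,dv$ satisfies $|\psi_k|^2=K\phi_k$. It
follows that
\[
\sum_{J\le k<3J}\big|I_k-K\phi_k|H_k|^2\big|=o_p(1).
\]
The same holds for $I_k^*$ and $\tilde I_k$, since $J/c_n\to0$. Negative
frequencies duplicate the positive ones, so $\Sigma_n\sim8K^2J$ and
\[
\sum_kG_kI_k^*=2K\sum_{J\le k<2J}\big(|H_k|^2-|H_{k+J}|^2\big)+o_p(1).
\]
Lyapunov's theorem now yields (R.4), and the same limit holds with
$\tilde I_k$. By the bounded moments of the $H_k$, we have
$\max_k|G_k\tilde I_k|=o_p(J^{1/2})$, and both $\sum_kG_k^2I_k^2$ and
$\sum_kG_k^2\tilde I_k^2$ equal $4K^2J(2+x_m)+o_p(J)$. Hence
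$a_n(\theta_0)\cip1$, and Lemma~\ref{L4} applies with
$\nu=1+\pi^2/512$. This proves the proposition. \qed

\begin{thebibliography}{99}\small

\bibitem{Azu} Azuma, K. (1967). Weighted sums of certain dependent random
variables. \emph{T\^ohoku Math. J.} \textbf{19} 357--367.

\bibitem{BL} Bandyopadhyay, S. and Lahiri, S. N. (2009). Asymptotic
properties of discrete Fourier transforms for spatial data.
\emph{Sankhy\=a A} \textbf{71} 221--259.

\bibitem{BLN} Bandyopadhyay, S., Lahiri, S. N. and Nordman, D. J. (2015). A
frequency domain empirical likelihood method for irregularly spaced spatial
data. \emph{Ann. Statist.} \textbf{43} 519--545. Supplement,
DOI:10.1214/14-AOS1291SUPP.

\bibitem{BP} Bradley, R. C. and Pruss, A. R. (2009). A strictly stationary,
$N$-tuplewise independent counterexample to the central limit theorem.
\emph{Stochastic Process. Appl.} \textbf{119} 3300--3318.

\bibitem{Bri} Brillinger, D. R. (1981). \emph{Time Series: Data Analysis and
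Theory}, expanded ed. Holden-Day, San Francisco.

\bibitem{Dou} Doukhan, P. (1994). \emph{Mixing: Properties and Examples}.
Lecture Notes in Statistics \textbf{85}. Springer, New York.

\bibitem{Fay} Fa\"y, G. (2008). Moment bounds for non-linear functionals of
the periodogram. arXiv:0807.5096.

\bibitem{HMV} Hjort, N. L., McKeague, I. W. and Van Keilegom, I. (2009).
Extending the scope of empirical likelihood. \emph{Ann. Statist.}
\textbf{37} 1079--1111.

\bibitem{HP} Hjort, N. L. and Pollard, D. (1993). Asymptotics for minimisers
of convex processes. Research report, Univ. Oslo.

\bibitem{Jan} Janson, S. (1988). Some pairwise independent sequences for
which the central limit theorem fails. \emph{Stochastics} \textbf{23}
439--448.

\bibitem{KKS} Kurisu, D., Kato, K. and Shao, X. (2021). Gaussian
approximation and spatially dependent wild bootstrap for high-dimensional
spatial data. arXiv:2103.10720.

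\bibitem{MY} Matsuda, Y. and Yajima, Y. (2009). Fourier analysis of
irregularly spaced data on $\bbr^d$. \emph{J. R. Stat. Soc. Ser. B}
\textbf{71} 191--217.

\bibitem{Monti} Monti, A. C. (1997). Empirical likelihood confidence regions
in time series models. \emph{Biometrika} \textbf{84} 395--405.

\bibitem{NL} Nordman, D. J. and Lahiri, S. N. (2006). A frequency domain
empirical likelihood for short- and long-range dependence.
\emph{Ann. Statist.} \textbf{34} 3019--3050.

\bibitem{Owen} Owen, A. B. (1990). Empirical likelihood ratio confidence
regions. \emph{Ann. Statist.} \textbf{18} 90--120.

\bibitem{SR} Subba Rao, S. (2018). Statistical inference for spatial
statistics defined in the Fourier domain. \emph{Ann. Statist.} \textbf{46}
469--499.

\bibitem{VH1} Van Hala, M., Bandyopadhyay, S., Lahiri, S. N. and Nordman,
D. J. (2017). On the non-standard distribution of empirical likelihood
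estimators with spatial data. \emph{J. Statist. Plann. Inference}
\textbf{187} 109--114.

\bibitem{VH2} Van Hala, M., Bandyopadhyay, S., Lahiri, S. N. and Nordman,
D. J. (2020). A general frequency domain method for assessing spatial
covariance structures. \emph{Bernoulli} \textbf{26} 2463--2487.

\end{thebibliography}
\end{document}
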